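\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A $q$-Dyson theorem for $B_n$, $C_n$ and $D_n$]
{A $q$-Dyson Theorem for the\\ Root Systems $B_n$, $C_n$ and $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogs of the Zeilberger--Bressoud $q$-Dyson theorem for the root
systems $B_n$, $C_n$ and $D_n$, with $2n-2$, $2n$ and $2n-4$ independent
exponents, by computing each constant term as a trace.
\end{abstract}
\maketitle

\section{Introduction}

In 1962 Dyson \cite{dyson} guessed that the constant term of
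$\prod_{i\ne j}(1-x_i/x_j)^{k_i}$ is a multinomial coefficient, and Gunson
\cite{gunson} and Wilson \cite{wilson} confirmed this in the same year. The
$q$-analog proposed by Andrews \cite{andrews} took ten years to prove
\cite{zb}. Write $(w)_k=(1-w)(1-qw)\cdots(1-q^{k-1}w)$.

\begin{thm}[Zeilberger--Bressoud]\label{t-zb}
If $k_1,\dots,k_n$ are nonnegative integers, then
\begin{equation}\label{e-zb}
\CT_x\prod_{1\le i<j\le n}(x_i/x_j)_{k_i}(qx_j/x_i)_{k_j}
=\frac{(q)_{k_1+\cdots+k_n}}{(q)_{k_1}\cdots(q)_{k_n}}.
\end{equation}
\end{thm}

Shorter proofs were found by Gessel and Xin \cite{gx}, K\'arolyi and Nagy
\cite{kn}, and Cai \cite{cai}. Their methods led to many extensions, among them
Kadell's orthogonality conjecture and its generalizations
\cite{kadell,klw,zhou,hjz} and the Selberg-type identities of \cite{knpv}.
These all belong to the root system $A_{n-1}$. The other root systems appear in
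Macdonald's constant term conjecture \cite{mac82}, proved by Cherednik
\cite{cherednik}, but there the exponents must be constant on Weyl group
orbits. Theorem \ref{t-zb} lets every variable have its own exponent, and we
know of no published family with this property for $B_n$, $C_n$ or $D_n$. We
give one for each of them.

Let $I=\{\pm1,\dots,\pm n\}$, let $x_{-i}=1/x_i$, and for $a\in I$ put
\[
\xi_a=\begin{cases}x_a,&a>0,\\ qx_a,&a<0.\end{cases}
\]
Attach an exponent $k_a\in\{0,1,2,\dots,\infty\}$ to every $a\in I$, with
$q^\infty=0$, and define
\begin{equation}\label{e-PM}
P(x)=\prod_{|a|<|b|}\frac{(\xi_ax_b)_{k_a}}{(q^{k_b}\xi_ax_b)_{k_a}},
\qquad
M=\prod_{i=1}^n\frac{(q)_{k_i+k_{-i}}}{(q)_{k_i}(q)_{k_{-i}}}.
\end{equation}
Thus $P$ has one factor for each root $x_i^{\pm1}x_j^{\pm1}$. After common
factors are canceled, denominators are expanded as power series in $q$.

\begin{thm}\label{t-main}
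For all exponents $k_a$,
\begin{equation}\label{e-C}
\CT_x\;P(x)\prod_{a\in I}(\xi_ax_a)_{k_a}=M.\tag{C}
\end{equation}
If $k_1=k_{-1}=\infty$, then
\begin{equation}\label{e-B}
\CT_x\;P(x)\prod_{a\in I}\frac{(\xi_a)_{k_a}}{(q^{k_a}\xi_ax_a)_{k_a}}=M.\tag{B}
\end{equation}
If $n\ge2$ and $k_1=k_{-1}=k_n=k_{-n}=\infty$, then
\begin{equation}\label{e-D}
\CT_x\;P(x)\prod_{a\in I}\frac{1}{(q^{k_a}\xi_ax_a)_{k_a}}=M.\tag{D}
\end{equation}
\end{thm}

With $w=\xi_ax_b$, the factor of $P$ indexed by $a$ and $b$ equals
\begin{equation}\label{e-factor}
\frac{(w)_\infty\,(q^{k_a+k_b}w)_\infty}{(q^{k_a}w)_\infty\,(q^{k_b}w)_\infty},
\end{equation}
which is symmetric in $k_a$ and $k_b$. When $k_{-1}=\cdots=k_{-n}=\infty$, the
factors belonging to the roots $x_i/x_j$ multiply to the $q$-Dyson product in
\eqref{e-zb}. When all exponents are infinite, the three products are the
affine Weyl denominators of types $C_n$, $B_n$ and $D_n$ without their
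imaginary roots, and $M=(q)_\infty^{-n}$, in agreement with \cite{mac72}.
Factors of the shape \eqref{e-factor}, with the same parameters for all roots,
occur in the superconformal indices of \cite{sv,hatsuda}. Our proof also covers
the twisted classical affine root systems, through a version of the theorem
with free parameters of Askey--Wilson type (Proposition \ref{p-aw}).

The analogy with Theorem \ref{t-zb} has limits. Our products are not Laurent
polynomials, and for finite exponents $P$ becomes $1$ at $q=1$. For $n\ge2$
they do not specialize to Macdonald's products with finite exponents, so we do
not obtain a common generalization of the theorems of Zeilberger--Bressoud and
Cherednik. The conditions in \eqref{e-B} and \eqref{e-D} cannot simply be
dropped: for $n=1$ and $k_1=k_{-1}=1$ the left side of \eqref{e-B} is
$(1+q)/(1-q^3)$. We prove nothing about the exceptional root systems.

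The proof starts from the following observation. If
$K(x,y)=\sum_\lambda x^{-\lambda}K_\lambda(y)$, then the constant term of
$K(x,ux)$ is the sum over $\lambda$ of the coefficient of $x^\lambda$ in
$K_\lambda(ux)$, which is a trace. The $q$-Dyson product has the form
$K(x,ux)$ with $u_i=q^{k_i}$. Up to a constant factor, the kernel $K$ is the
affine Weyl denominator of type $A$ times the case $t=0$ of the Cauchy kernel
of Mimachi and Noumi \cite{mn}, a case studied in \cite{fmo}.

We write down a symplectic kernel of this kind. Its coefficients $K_\lambda$
turn out to be polynomials, and we express them as determinants by reducing
modulo $q$-differences, in the manner of \cite{tv,ai}. A degree estimate then
shows that each diagonal entry in the trace is a single monomial or zero, so
the trace is a product of geometric series. The estimate removes the largest
part of $\lambda$ first, as do the type $A$ recursions in \cite{cai,zhou}. The
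only substantial result we quote is an integral of Gustafson.

\section{Basic Facts}

It suffices to work with a real number $0<q<1$. Put $u_a=q^{k_a}$. Since
\[
(w)_{k_a}=\frac{(w)_\infty}{(u_aw)_\infty},
\]
the products in Theorem \ref{t-main} make sense when the $u_a$ are independent
variables with $|u_a|<1$, and we keep the notation $(w)_{k_a}$ in this
generality. The value $k_a=\infty$ means $u_a=0$, and
\begin{equation}\label{e-M}
M=\prod_{i=1}^n
\frac{(qu_i)_\infty(qu_{-i})_\infty}{(q)_\infty(qu_iu_{-i})_\infty}.
\end{equation}

The functions whose constant terms we take are power series in certain
parameters, with coefficients holomorphic on $(\CC^\times)^n$. Constant terms
are taken coefficient by coefficient. They are therefore unchanged when the
$x_i$ are permuted, inverted or rescaled. Where the series converges uniformly
on the torus $|x_1|=\cdots=|x_n|=1$, the constant term is the mean value over
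that torus.

Order $I$ by
\[
1\prec2\prec\cdots\prec n\prec-n\prec\cdots\prec-2\prec-1,
\]
and let $\ep(a,b)$ be $1$ if $-b\prec a$ and $0$ otherwise. Then
$\ep(a,b)=\ep(b,a)$ and $\ep(a,-a)=0$, and
\begin{equation}\label{e-eps}
q^{\ep(a,b)}x_ax_b=\xi_ax_b\qquad\text{if $|a|\le|b|$ and $b\ne-a$.}
\end{equation}

Let $x^\alpha$ run over the positive roots of $C_n$, that is, over
$x_ix_j^{\pm1}$ for $i<j$ and $x_i^2$. Let $\delta=(n,n-1,\dots,1)$. The Weyl
denominator formula is
\begin{equation}\label{e-weyl}
\det_{1\le i,j\le n}\bigl(x_j^{\,n+1-i}-x_j^{-(n+1-i)}\bigr)
=x^\delta\prod_{\alpha>0}(1-x^{-\alpha}).
\end{equation}
With $\theta(w)=(w)_\infty(q/w)_\infty$, define
\[
\mu(x)=\prod_{\alpha>0}\theta(x^\alpha)
=\prod_{|a|<|b|}(\xi_ax_b)_\infty\prod_{a\in I}(\xi_ax_a)_\infty .
\]
By \eqref{e-weyl}, $x^{-\delta}\mu(x)$ changes sign when two variables are
interchanged or one is inverted. We also need two facts that follow directly
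from the definition of $\theta$. Under $X\mapsto q/X$,
\begin{equation}\label{e-refl}
(tX)_\infty(qt/X)_\infty\ \text{ is invariant, and }\ X\theta(X^2)\
\text{ changes sign.}
\end{equation}

Gustafson \cite{gus90,gus92} proved that for $|t_1|,\dots,|t_{2n+2}|<1$,
\[
\frac1{2^nn!}\CT_x
\frac{\prod_{\alpha>0}(x^\alpha)_\infty(x^{-\alpha})_\infty}
{\prod_r\prod_{a\in I}(t_rx_a)_\infty}
=\frac{(t_1\cdots t_{2n+2})_\infty}{(q)_\infty^n\prod_{r<s}(t_rt_s)_\infty}.
\]
By \eqref{e-weyl}, the average of $\mu(x)$ over the $2^nn!$ signed permutations
is $(2^nn!)^{-1}\prod_{\alpha>0}(x^\alpha)_\infty(x^{-\alpha})_\infty$. Taking
$t_{2n+2}=0$ therefore gives
\begin{equation}\label{e-gus}
\CT_x\frac{\mu(x)}{\prod_{r=1}^{2n+1}\prod_{a\in I}(t_rx_a)_\infty}
=\frac1{(q)_\infty^n\prod_{1\le r<s\le2n+1}(t_rt_s)_\infty}.
\end{equation}

\section{The Proof}

Introduce variables $y_a$, for $a\in I$, and $z$. Our kernel is
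\begin{equation}\label{e-K}
K(x,y)=\mu(x)\,
\frac{\prod_{a\prec b}(q^{\ep(a,b)}y_ay_b)_\infty}
{\prod_{a,b\in I}(q^{\ep(a,b)}y_ax_b)_\infty}\,
\prod_{a\in I}\frac{(zy_a)_\infty}{(zx_a)_\infty}.
\end{equation}
For $S\subseteq\{1,\dots,n\}$, let $K_S$ be the result of setting $y_a=u_ax_a$
for all $a$ with $|a|\in S$. The other $y_a$ remain free parameters. We shall
deduce Theorem \ref{t-main} from the following identity.

\begin{thm}\label{t-trace}
For every $S\subseteq\{1,\dots,n\}$,
\[
\CT_xK_S=\frac1{(q)_\infty^n}\prod_{i\in S}
\frac{1-u_iu_{-i}}{(1-u_i)(1-u_{-i})}.
\]
\end{thm}

For $\lambda\in\ZZ^n$ let
\[
L_n(\lambda)=(q)_\infty^n\CT_x\;x^\lambda K(x,y),
\]
a power series in the $y_a$ and $z$. Put $L_0=1$ and $\lambda_{-i}=-\lambda_i$.
Two lemmas describe these series.

\begin{lem}\label{l-poly}
Each $L_n(\lambda)$ is a polynomial, and $L_n(0)=1$.
\end{lem}

\begin{lem}[Main Lemma]\label{l-main}
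Let $\lambda\ne0$ and $m=\max_{b\in I}\lambda_b$. Choose $a\in I$ with
$\lambda_a=m$, taking $a>0$ if this is possible. Replace $y_a$ by $cy_a$ and
$y_{-a}$ by $y_{-a}/c$. Then
\[
L_n(\lambda)=(cy_a)^mL_{n-1}(\lambda')+\text{lower powers of $c$}.
\]
Here $\lambda'$ is $\lambda$ with entry $|a|$ deleted, and $L_{n-1}$ is formed
from $z$ and the $y_b$ with $b\ne\pm a$, in their original order.
\end{lem}

Lemma \ref{l-poly} is proved in Section \ref{s-ct} and the Main Lemma in
Section \ref{s-main}. The rest of this section draws the consequences.

\begin{proof}[Proof of Theorem \ref{t-trace}]
Write $|_S$ for the substitution that turns $K$ into $K_S$. It multiplies each
monomial in the $y_a$ by some $x^\lambda$ with $\lambda$ supported on $S$, and
renames $y_a$ as $u_a$ for $|a|\in S$. Hence
\begin{equation}\label{e-trace}
(q)_\infty^n\CT_xK_S=\sum_{\lambda}\,[x^\lambda]\bigl(L_n(\lambda)|_S\bigr),
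\end{equation}
where $\lambda$ runs over the vectors supported on $S$ and $[x^\lambda]$
extracts a coefficient.

We claim that the summand is $\prod_{a:\lambda_a>0}u_a^{\lambda_a}$. For
$\lambda=0$ this is Lemma \ref{l-poly}. Otherwise take $a$ and $m$ as in the
Main Lemma, so that $|a|\in S$. That lemma, with $c=x_a$, shows that the
coefficient of $x_a^m$ in $L_n(\lambda)|_S$ is
$u_a^mL_{n-1}(\lambda')|_{S\setminus\{|a|\}}$. The claim follows by induction
on $n$. Thus \eqref{e-trace} equals
\[
\prod_{i\in S}\Bigl(1+\frac{u_i}{1-u_i}+\frac{u_{-i}}{1-u_{-i}}\Bigr)
=\prod_{i\in S}\frac{1-u_iu_{-i}}{(1-u_i)(1-u_{-i})}.\qedhere
\]
\end{proof}

Now let
\[
W(x)=P(x)\prod_{a\in I}\frac{(\xi_ax_a)_{k_a}}
{(s_1\xi_a)_{k_a}(s_2\xi_a)_{k_a}(s_3x_a)_{k_a}(s_4x_a)_{k_a}}.
\]

\begin{prop}\label{p-aw}
Let all $|s_r|<1$ and all $|u_a|<1$. Then
\begin{equation}\label{e-aw}
\CT_xW=\frac{M}{(qs_1s_2)_\infty(s_3s_4)_\infty
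(s_1s_3)_\infty(s_1s_4)_\infty(s_2s_3)_\infty(s_2s_4)_\infty}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $s_1=s_2=s_4=0$;
\item[(ii)] $s_4=0$ and $k_n=k_{-n}=\infty$;
\item[(iii)] $n\ge2$ and $k_1=k_{-1}=k_n=k_{-n}=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Both sides are holomorphic in the stated range, so we may compare power series.
Put
\[
U_S=\prod_{i\in S}\frac{(u_iu_{-i})_\infty}{(u_i)_\infty(u_{-i})_\infty}.
\]
By \eqref{e-M}, Theorem \ref{t-trace} says that $\CT_xK_S=MU_S$, where
$k_{\pm i}=\infty$ for $i\notin S$. In each case we compare $K_S$ with $W$,
using \eqref{e-factor} and \eqref{e-eps}.

(i) Take $S=\{1,\dots,n\}$ and $z=s_3$. Then $K_S=U_SW$.

(ii) Take $S=\{1,\dots,n-1\}$, $y_n=s_1$, $y_{-n}=s_2$ and $z=s_3$. Then
\[
(1-s_1/x_n)\,K_S=(s_1s_2)_\infty(s_1s_3)_\infty(s_2s_3)_\infty\,U_SW.
\]
As a function of $X=x_n$, we have $K_S=(X^{-1}-X)(X-s_2)H$, with $H$ invariant
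under $X\mapsto1/X$. So the constant term does not change if an invariant
Laurent polynomial is added to the factor $X-s_2$. Modulo such polynomials,
\[
X-s_2\equiv X,\qquad (X-s_2)(1-s_1/X)\equiv(1-s_1s_2)X.
\]
Hence multiplying $K_S$ by $1-s_1/x_n$ multiplies its constant term by
$1-s_1s_2$, and \eqref{e-aw} follows.

(iii) Take $S=\{2,\dots,n-1\}$, $y_n=s_1$, $y_{-n}=s_2$, $y_1=s_3$,
$y_{-1}=s_4/q$ and $z=0$. Then $(1-s_1/x_n)(1-s_4x_1/q)K_S$ equals
\[
(s_1s_2)_\infty(s_3s_4/q)_\infty
(s_1s_3)_\infty(s_1s_4)_\infty(s_2s_3)_\infty(s_2s_4)_\infty\,U_SW.
\]
The factor $1-s_1/x_n$ has the same effect as in (ii). As a function of
$X=x_1$, we have $K_S=X\theta(X^2)(X^{-1}-s_3/q)H$, and by \eqref{e-refl} the
function $H$ is invariant under $X\mapsto q/X$. Modulo Laurent polynomials with
this invariance,
\[
X^{-1}-s_3/q\equiv X^{-1},\qquad
(X^{-1}-s_3/q)(1-s_4X/q)\equiv(1-s_3s_4/q)X^{-1}.
\]
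Since $X\theta(X^2)$ changes sign, the factor $1-s_4x_1/q$ multiplies the
constant term by $1-s_3s_4/q$. This gives \eqref{e-aw} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose first that all $|u_a|<1$. Identity \eqref{e-C} is case (i) with
$s_3=0$.

For \eqref{e-D}, take $(s_1,s_2,s_3,s_4)=(s,-s,q^{1/2},-q^{1/2})$ in case
(iii), and let $s$ increase to $1$. The quotients $(1-x_i^2)/(1-s^2x_i^2)$ stay
bounded on the torus, so dominated convergence applies. The denominator in
\eqref{e-aw} tends to $1$, by Euler's identity
$(-q)_\infty(q^{1/2})_\infty(-q^{1/2})_\infty=1$. Moreover
\[
(\xi_a)_{k_a}(-\xi_a)_{k_a}(q^{1/2}x_a)_{k_a}(-q^{1/2}x_a)_{k_a}
=(\xi_ax_a)_{k_a}(q^{k_a}\xi_ax_a)_{k_a},
\]
so $W$ tends to the product in \eqref{e-D}.

The same limit in case (ii), with $(s,-s,-q^{1/2},0)$, gives
\begin{equation}\label{e-B'}
\CT_x\;P(x)\prod_{a\in I}
\frac{(q^{1/2}x_a)_{k_a}}{(q^{k_a}\xi_ax_a)_{k_a}}=M
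\qquad(k_n=k_{-n}=\infty).
\end{equation}
Let $a\mapsto a^*$ be the involution of $I$ with $i^*=-(n+1-i)$ and
$(-a)^*=-a^*$. In \eqref{e-B'} substitute $x_i\mapsto q^{1/2}x_{i^*}$ for
$1\le i\le n$, and rename $k_a$ as $k_{a^*}$. Then $q^{1/2}x_a$ becomes
$\xi_{a^*}$, and $\xi_ax_b$ becomes $\xi_{b^*}x_{a^*}$. By the symmetry of
\eqref{e-factor}, $P$ is preserved, and we obtain \eqref{e-B}.

Finally, exponents $k_a=0$ are reached by letting the corresponding $u_a$
increase to $1$, one at a time. This is legitimate because $(1-w)/(1-uw)$ and
$(1-u^2w)/(1-uw)$ are bounded for $|w|=1$ and $0\le u<1$.
\end{proof}

The twisted affine root systems $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$ and
$D_{n+1}^{(2)}$ arise in the same way. For these one takes $(s_1,s_2,s_3,s_4)$
equal to $(0,0,-q^{1/2},0)$, $(1,-1,0,0)$ and $(-1,0,-q^{1/2},0)$ respectively.

\section{Constant Term Evaluations}\label{s-ct}

In this section we turn $L_n(\lambda)$ into a determinant. Let $\RR$ be the
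ring of polynomials over $\CC$ in $z$ and the $y_a$, and put
\[
A(X)=X^{n+1}(1-z/X)\prod_{a\in I}(1-y_a/X),\qquad p_j(X)=X^j+q^jX^{-j}.
\]
The exponents of $X$ in $A$ lie between $-n$ and $n+1$. So for $j\ge0$, the
Laurent polynomial $Ap_j$ is a nonzero numerical multiple of $X^{n+1+j}$ plus
terms $X^r$ with $|r|\le n+j$. It follows that
\begin{equation}\label{e-basis}
X^j+X^{-j}\ \ (j\ge0),\qquad Ap_j\ \ (j\ge0),\qquad X,X^2,\dots,X^n
\end{equation}
form an $\RR$-basis of $\RR[X,X^{-1}]$. Let $N$ be the span of the first two
families. For $1\le r\le n$, let $\pi_r(h)$ be the coefficient of $X^r$ when
$h$ is expanded in this basis. Any linear functional that vanishes on $N$ is a
linear combination of the $\pi_r$.

Define
\[
\Omega(x)=\frac{x^{-\delta}\mu(x)}
{\prod_{b\in I}(zx_b)_\infty\prod_{a,b\in I}(y_ax_b)_\infty}.
\]

\begin{lem}\label{l-det}
For $h_1,\dots,h_n\in\RR[X,X^{-1}]$,
\[
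\CT_x\;\Omega(x)\prod_{i=1}^nh_i(x_i)
=\frac{\det_{1\le i,j\le n}\bigl(\pi_{n+1-j}(h_i)\bigr)}
{(q)_\infty^n\prod_{a\prec b}(y_ay_b)_\infty\prod_{a}(zy_a)_\infty}.
\]
\end{lem}

\begin{proof}
The left side is multilinear and alternating in the $h_i$, because $\Omega$ is
antisymmetric. It vanishes if $h_1(X)=h_1(1/X)$, because $\Omega$ changes sign
under $x_1\mapsto1/x_1$.

As a function of $X=x_1$, the product $A(X)\Omega$ is a constant times
\[
X\theta(X^2)\;\frac{\prod_{j>1}\theta(Xx_j)\theta(X/x_j)}
{(zX)_\infty(qz/X)_\infty\prod_a(y_aX)_\infty(qy_a/X)_\infty}.
\]
By \eqref{e-refl}, this changes sign under $X\mapsto q/X$, while $p_j$ is
invariant. So the left side also vanishes if $h_1=Ap_j$. It is therefore the
determinant times its own value at $(h_1,\dots,h_n)=(X^n,\dots,X)$, and that
value is given by \eqref{e-gus}.
\end{proof}

Now put
\begin{align*}
g_i(X)&=X^{n+1-i}\prod_{a\succ i}(1-y_a/X)\prod_{j<i}(1-y_{-j}X),\\
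E&=\prod_{1\le i<j\le n}(1-y_{-i}y_j)(1-y_{-i}y_{-j}).
\end{align*}
The exponents of $X$ in $g_i$ lie between $-n+1$ and $n$. The linear factors of
$g_1(x_1)\cdots g_n(x_n)$ are the $1-y_ax_b$ with $\ep(a,b)=1$. Those of $E$
are the $1-y_ay_b$ with $a\prec b$ and $\ep(a,b)=1$. Since
$(qw)_\infty=(w)_\infty/(1-w)$, Lemma \ref{l-det} applied to \eqref{e-K} gives
\begin{equation}\label{e-LF}
L_n(\lambda)=\frac{F(\lambda)}{E},\qquad
F(\lambda)=\det_{1\le i,j\le n}\bigl(\pi_{n+1-j}(X^{\lambda_i}g_i)\bigr)\in\RR.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l-poly}]
The factors of $E$ are distinct irreducible polynomials $1-y_{-i}y_b$ with
$|b|>i$. Take a point with $y_{-i}y_b=1$ and $y_b^2\ne1$, and consider the
functional
\[
h\mapsto h(y_{-i})-h(y_b).
\]
It is nonzero. It vanishes on $N$, since $y_b=1/y_{-i}$ and
$A(y_{-i})=A(y_b)=0$. Every $g_r$ vanishes at $y_{-i}$. Every $g_r$ also
vanishes at $y_b$: either $b\succ r$, or else $i<b\le r$ and $g_r$ has the
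factor $1-y_{-i}X$. Thus the columns in \eqref{e-LF} are linearly dependent at
this point. Hence each factor of $E$ divides $F(\lambda)$, and $L_n(\lambda)$
is a polynomial.

To evaluate $F(0)$ we specialize so that the matrix becomes triangular, a
standard device \cite{kratt}. No exponent in $g_i$ exceeds $n$ in absolute
value, so
\[
g_i(X)-g_i(1/X)=\sum_{r=1}^n\pi_r(g_i)(X^r-X^{-r}).
\]
By \eqref{e-weyl}, for any $w=(w_1,\dots,w_n)$,
\[
\det\bigl(g_i(w_j)-g_i(1/w_j)\bigr)
=F(0)\,w^\delta\prod_{\alpha>0}(1-w^{-\alpha}).
\]
Take $w_j=1/y_{-j}$. Then $g_i(1/w_j)=0$ for all $i$ and $j$, and $g_i(w_j)=0$
for $j<i$. The equation becomes
\[
\prod_{i}\prod_{a\succ i}(1-y_{-i}y_a)\prod_{i<j}\Bigl(1-\frac{y_{-i}}{y_{-j}}\Bigr)
=F(0)\prod_{i\le j}(1-y_{-i}y_{-j})\prod_{i<j}\Bigl(1-\frac{y_{-i}}{y_{-j}}\Bigr).
\]
This says that $F(0)=E$.
\end{proof}

\section{Proof of the Main Lemma}\label{s-main}

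Fix $a\in I$, and replace $y_a$ by $cy_a$ and $y_{-a}$ by $y_{-a}/c$ in all the
objects of Section \ref{s-ct}. Let $\FF$ be the field of fractions of $\RR$. We
work in $\FF((c^{-1}))$, and write $O(c^d)$ for a series that contains no power
of $c$ above $c^d$. Primes denote the objects of rank $n-1$ obtained by
deleting the indices $\pm a$. These do not involve $c$. We have
\begin{equation}\label{e-A}
A=\bigl(-cy_a+X+y_ay_{-a}X^{-1}-y_{-a}c^{-1}\bigr)A',
\end{equation}
where $A'$ has leading term $X^n$ and no exponent below $-n+1$.

The next two lemmas separate the functionals that vanish on $N$ into one that
grows with $c$ and $n-1$ that stay bounded.

\begin{lem}\label{l-large}
Let $e_r=\pi_n(X^r)$. Then $e_{-r}=-e_r$, $e_r=0$ for $|r|<n$, and
\[
e_{n+s}=(cy_a)^s+O(c^{s-1})\qquad(s\ge0).
\]
In particular $e_r=O(c^{|r|-n})$ for all $r$.
\end{lem}

\begin{proof}
The first two statements and the case $s=0$ hold by definition. Suppose the
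estimate holds up to $s$. By \eqref{e-A}, all coefficients of $A$ are $O(c)$.
Those of $X^{n+1}$, $X^n$ and $X^{-n}$ are $1$, $-cy_a+O(1)$ and $O(1)$.

Now use the relation $\pi_n(Ap_s)=0$, which for $s=0$ we divide by $2$. The
terms in $X^r$ with $|r|<n+s$ contribute $O(c)\,O(c^{s-1})$, and the term in
$X^{-n-s}$ contributes $O(1)\,O(c^s)$. The two remaining terms give
$e_{n+s+1}=cy_ae_{n+s}+O(c^s)$.
\end{proof}

\begin{lem}\label{l-small}
For $1\le j\le n-1$ there is a functional $\psi_j\in\pi_j+\FF((c^{-1}))\,\pi_n$
such that $\psi_j(h)=\pi'_j(h)+O(c^{-1})$ for all $h\in\FF[X,X^{-1}]$.
\end{lem}

\begin{proof}
By \eqref{e-A}, $A=-cy_a(A'-c^{-1}B)$, where the coefficients of $B$ lie in
$\FF[c^{-1}]$. Define an $\FF[c^{-1}]$-linear operator $T$ on the rank $n-1$
version of the basis \eqref{e-basis}: it sends $A'p_r$ to $Bp_r$, and the other
basis elements to $0$. Put
\[
\psi_j(h)=\sum_{s\ge0}c^{-s}\pi'_j(T^sh),
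\]
and extend $\psi_j$ linearly over $\FF((c^{-1}))$. Then
$\psi_j(h)=\pi_j'(h)+O(c^{-1})$ for $h\in\FF[X,X^{-1}]$, and
$\psi_j(h-c^{-1}Th)=\pi'_j(h)$.

Taking $h=A'p_r$ shows that $\psi_j(Ap_r)=0$. Taking $h=X^r+X^{-r}$ shows that
$\psi_j$ vanishes on these as well. So $\psi_j$ vanishes on $N$. Finally, for
$1\le r\le n-1$ we have $\psi_j(X^r)=\pi'_j(X^r)=\pi_j(X^r)$. Hence
$\psi_j=\pi_j+\psi_j(X^n)\pi_n$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Let $l=|a|$, $Y=cy_a$ and $h_i=X^{\lambda_i}g_i$. By Lemma \ref{l-small} and
column operations, $F(\lambda)$ is the determinant whose $i$th row is
\[
\bigl(\pi_n(h_i),\ \psi_{n-1}(h_i),\ \dots,\ \psi_1(h_i)\bigr).
\]
We expand it along the first column and show that row $l$ supplies the highest
power of $c$. There are two cases, and the rule for choosing $a$ gives the
following bounds for all $i$:
\begin{equation}\label{e-cases}
\begin{aligned}
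&\text{Case 1: }a=l, &&\lambda_l=m, &&-m\le\lambda_i\le m;\\
&\text{Case 2: }a=-l, &&\lambda_l=-m, &&-m\le\lambda_i\le m-1.
\end{aligned}
\end{equation}

\smallskip
\emph{The rows $i\ne l$.} We keep the label $i$ for the corresponding row
$h_i'=X^{\lambda_i}g_i'$ of rank $n-1$. Its exponents lie between
$\lambda_i-n+2$ and $\lambda_i+n-1$. Before the substitution, $h_i=f_ih_i'$,
where
\[
f_i=\begin{cases}(X-y_l)(1-y_{-l}/X),&i<l,\\
(1-y_{-l}X)(1-y_{-l}/X),&i>l.\end{cases}
\]
After the substitution, $f_i$ has the form
\[
f_i=\phi_i+O(c^{d_i-1})X+O(c^{d_i-1})+O(c^{d_i-1})X^{-1},
\]
where $\phi_i$ is the following monomial, and $d_i$ is its degree in $c$:
\[
\phi_i=\begin{cases}-Y,&i<l,\\ 1,&i>l\text{ in Case 1},\\
Y^2,&i>l\text{ in Case 2}.\end{cases}
\]
By Lemma \ref{l-small},
\begin{equation}\label{e-psi}
\psi_j(h_i)=\phi_i\,\pi'_j(h_i')+O(c^{d_i-1}).
\end{equation}
By Lemma \ref{l-large}, the degree in $c$ of $\pi_n(h_i)$ is at most
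$d_i+\max(\lambda_i-1,-\lambda_i-2)$. So by \eqref{e-cases},
\begin{equation}\label{e-other}
\pi_n(h_i)=\begin{cases}O(c^{d_i+m-1})&\text{in Case 1},\\
O(c^{d_i+m-2})&\text{in Case 2}.\end{cases}
\end{equation}

\smallskip
\emph{The row $l$.} Before the substitution, $g_l=(1-y_{-l}/X)\,g$, where $g$
does not involve $y_{\pm l}$. The highest and lowest terms of $g$ are
$\gamma_+X^n$ and $\gamma_-X^{-n+2}$, with
\[
\gamma_+=\prod_{j<l}(-y_{-j}),\qquad
\gamma_-=\prod_{b\succ l,\ b\ne-l}(-y_b).
\]

In Case 1, $h_l=X^m(1-y_{-l}c^{-1}X^{-1})g$ has coefficients $O(1)$. Its
highest term is $\gamma_+X^{n+m}$, and all other exponents have absolute value
less than $n+m$. Hence
\[
\pi_n(h_l)=\gamma_+Y^m+O(c^{m-1}),\qquad \psi_j(h_l)=O(1).
\]

In Case 2, $h_l=X^{-m}(1-YX^{-1})g$ has coefficients $O(c)$. Its lowest term is
$-\gamma_-YX^{-(n+m-1)}$. Since $m\ge1$, all other exponents have absolute
value less than $n+m-1$. Hence
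\[
\pi_n(h_l)=\gamma_-Y^m+O(c^{m-1}),\qquad \psi_j(h_l)=O(c).
\]

\smallskip
\emph{The expansion.} Let $d=\sum_{i\ne l}d_i$. By \eqref{e-psi},
\eqref{e-other} and the bounds on $\psi_j(h_l)$, the term of the expansion that
contains $\pi_n(h_i)$ with $i\ne l$ is $O(c^{m+d-1})$ in both cases. The term
containing $\pi_n(h_l)$ has sign $(-1)^{l-1}$, and by \eqref{e-psi} its minor
is $F'(\lambda')\prod_{i\ne l}\phi_i+O(c^{d-1})$. Therefore
\[
F(\lambda)=\Gamma\,Y^mF'(\lambda')+O(c^{m+d-1}),\qquad
\Gamma=\begin{cases}\gamma_+Y^{l-1}&\text{in Case 1},\\
\gamma_-Y^{2n-l-1}&\text{in Case 2},\end{cases}
\]
and $\Gamma$ has degree $d$ in $c$. On the other hand, before the substitution,
\[
E=E'\prod_{j<l}(1-y_{-j}y_l)\prod_{b\succ l,\ b\ne-l}(1-y_{-l}y_b).
\]
The two products have $l-1$ and $2n-l-1$ factors. So after the substitution,
$E=\Gamma E'+O(c^{d-1})$ in both cases. Dividing, and using \eqref{e-LF} in
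ranks $n$ and $n-1$, we get
\[
L_n(\lambda)=Y^mL_{n-1}(\lambda')+O(c^{m-1}).\qedhere
\]
\end{proof}

\end{document}
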